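# The Haagerup-type condition and hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Plan**

Introduction

§1. A block estimate for convolutions.

§2. Triangles in small cancellation groups.

§3. Non-hyperbolic groups with the Haagerup-type condition.

§4. Complements.

## Introduction

Let $G$ be a group with a finite generating set $T$ and word length $|\cdot|_T$. Let $E_k$ be the sphere of radius $k$ and $P_k$ the orthogonal projection of $\ell_2(G)$ onto $\ell_2(E_k)$. Write $\lambda(f)$ for left convolution by $f$. Following Ozawa and Rieffel [OR], we say that $(G,T)$ satisfies the *Haagerup-type condition* if there is a constant $C$ such that, for all $k,m,n$ and all $f$ supported by $E_k$,
$$\|P_m\lambda(f)P_n\|\le C\|f\|_2. \tag{0.1}$$
For a free group with its basis this holds with $C=1$, and it is the main step in Haagerup's inequality [H, Lemma 1.3]. We recall the following from [OR, Proposition 4.3, Lemma 3.2 and Main Theorem 1.2].

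**Theorem 0.1.** *(i) A hyperbolic group satisfies (0.1) for every finite generating set.*

*(ii) If $(G,T)$ satisfies (0.1), then $\|\lambda(f)\|\le C(2k+1)\|f\|_2$ for $f$ supported by $E_k$. Moreover, the Dirac operator $\sum kP_k$ makes $C^*_\lambda(G)$ a compact quantum metric space.*

Ozawa and Rieffel also showed that (0.1) fails for $\mathbb Z^2$ with its usual basis. They asked whether a group which satisfies (0.1) for some finite generating set must be hyperbolic [OR, Question 5.7]. We show that the answer is negative.

**Theorem 0.2.** *There is a numerical constant $C$ such that $(G,S)$ satisfies (0.1) whenever $G=\langle S\mid R\rangle$ is a $C'(1/14)$ small cancellation presentation with $S$ finite.*

If $R$ is infinite, $G$ is not finitely presented, so it is not hyperbolic. An explicit example is $\langle a,b\mid r_N,\ N=2^6,2^7,\dots\rangle$, where
$$r_N=ab^{N+1}ab^{N+2}\cdots ab^{2N}. \tag{0.2}$$

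In view of Theorem 0.1 (i), one may weaken the question by assuming (0.1) for all generating sets. The answer is still negative.

**Theorem 0.3.** *There are continuum many pairwise non-isomorphic two-generator groups which are not hyperbolic and satisfy (0.1) for every finite generating set.*

In the other direction, the answer is positive when the Cayley graph has the falsification by fellow traveller property of Neumann and Shapiro [NS], recalled in §4.

**Theorem 0.4.** *Assume that $(G,T)$ has the falsification by fellow traveller property. Then $(G,T)$ satisfies (0.1) if and only if $G$ is hyperbolic.*

This applies, for instance, to groups acting simply transitively on the vertices of a locally finite CAT(0) cube complex [No] and to Garside groups [Ho], with their natural generators. No subgroup $\mathbb Z^2$ is needed in the proof. We do not decide whether a finitely presented counterexample exists.

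The closest earlier result is due to Arzhantseva and Druţu [AD], who proved that infinitely presented $C'(1/10)$ groups have rapid decay. This amounts to (0.1) with a polynomial in $k$ in place of $C$. Sapir [Sa] presents such proofs in terms of centroids of triangles, and refers to an extension to $C'(1/6)$ by Osin. As in [AD], our geometry rests on Strebel's description of triangles [St].

The difficulty in removing the polynomial comes from triangles which surround a large relator while one side hardly touches it. That side does not see the relator, and cannot locate a centre of the triangle. We handle these triangles by splitting the matrix of $\lambda(f)$ into blocks, indexed by the relator and by one further integer which each of the other two sides can compute.

By Theorem 0.1 (ii), the groups of Theorems 0.2 and 0.3 satisfy Haagerup's inequality with a linear factor and give compact quantum metric spaces. For other groups and lengths with the latter property, see [CR, A, AK]. It does not hold for all word lengths [K].

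Section 1 contains the block estimate and section 2 the geometry. Theorems 0.2 and 0.3 are deduced from a single statement in section 3. Theorem 0.4 is proved in section 4, which is independent of the rest.

## §1. A block estimate for convolutions.

Put $d(x,y)=|x^{-1}y|_T$ and fix $k,m,n$. By a *triangle* we mean a triple $(x,y,z)$ in $G$ with
$$d(x,y)=k,\qquad d(y,z)=m,\qquad d(z,x)=n.$$
Spheres are invariant under inversion. Hence (0.1) is equivalent to the validity, for all $k,m,n$ and all $f,g,h\ge 0$ in $\ell_2(G)$, of
$$\sum f(x^{-1}y)\,g(y^{-1}z)\,h(z^{-1}x)\le C\|f\|_2\|g\|_2\|h\|_2, \tag{1.1}$$
where the sum contains one triangle from each orbit under left translation. This formulation is cyclically symmetric. It suffices to divide the orbits into a bounded number of classes and to estimate each class. For this we use the following variant of the argument of [H].

**Lemma 1.1.** *Let $\mathcal T$ be a set of triangles of the form $(x,y,1)$, and let $s$ be a function on $\mathcal T$ with values in any set. Assume that:*

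*(i) for each fixed $x$, $s$ takes at most $M$ values;*

*(ii) for each fixed $y$, $s$ takes at most $M$ values;*

*(iii) at most $M$ triangles of $\mathcal T$ have given values of $x^{-1}y$ and $s$.*

*Then the part of the sum (1.1) indexed by $\mathcal T$ is at most $M^{3/2}\|f\|_2\|g\|_2\|h\|_2$.*

**Proof.** For a value $\sigma$ of $s$, let $U_\sigma$ and $V_\sigma$ be the sets of those $x$ and $y$ which occur with $s=\sigma$. By Cauchy–Schwarz and (iii),
$$\sum_{s=\sigma} f(x^{-1}y)g(y^{-1})h(x)\le M^{1/2}\|f\|_2\Big(\sum_{x\in U_\sigma}h(x)^2\Big)^{1/2}\Big(\sum_{y\in V_\sigma}g(y^{-1})^2\Big)^{1/2}.$$
Sum over $\sigma$ and apply Cauchy–Schwarz again. By (i) and (ii), each point belongs to at most $M$ of the sets $U_\sigma$ and at most $M$ of the sets $V_\sigma$. ∎

**Remark 1.2.** Suppose that each side of a triangle comes with a set of at most $M$ points, which depends only on that side and is compatible with left translations. Suppose also that, for each triangle in $\mathcal T$, the three sets have a common point $c$. We call $c$ a *centre*. Lemma 1.1 then applies with $s=c$. Indeed (i) and (ii) are clear, and (iii) holds because $x^{-1}y$ leaves at most $M$ possibilities for $x^{-1}c$. This is the centroid method of [Sa], with constant bounds.

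## §2. Triangles in small cancellation groups.

Let $R$ be a set of non-empty cyclically reduced words over a finite set $S$, closed under inversion and cyclic permutation. A *piece* is a common initial subword of two distinct elements of $R$. The empty word counts as a piece, and subwords of pieces are pieces. Let $\pi(r)$ be the largest length of a piece contained in a cyclic permutation of $r$. We assume the condition $C'(1/14)$:
$$14\,\pi(r)<|r|\qquad(r\in R).$$

Let $G=\langle S\mid R\rangle$ and let $X$ be its Cayley graph with respect to $S$. A path in $X$ is called a piece if its label is one. A *cell* is the subgraph traced by a closed path labelled by a relator.

We use the following standard facts [LS, Chapter V].

- A non-empty reduced word which is trivial in $G$ contains a subword of some $r\in R$ of length greater than $\frac{11}{14}|r|$ (Greendlinger's lemma).
- Cells are simple closed curves, and a path common to two distinct cells is a piece.
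- A simple closed curve in $X$ bounds a reduced van Kampen diagram, which is a topological disc. Faces of this diagram sharing an edge are mapped to distinct cells.

To treat arbitrary generating sets we must allow paths which are not geodesic. Call a path *admissible* if it is simple and if, whenever one of its subpaths is an arc of a cell, the complementary arc is not a product of seven pieces. Subpaths and reverses of admissible paths are admissible. So is an arc of a cell $Z$ of length at most $|Z|/2$, since its subpaths lying in other cells are pieces.

The first two lemmas are known for geodesics [St, AD]. We prove the versions that we need.

Consider a simple closed curve made of two or three non-trivial admissible paths, the *sides*, which meet at the *corners*. Let $\Delta$ be a reduced diagram bounded by it, and assume that $\Delta$ has at least two faces. Erase the vertices of degree two and call the resulting edges *arcs*. Interior arcs are pieces. For a face $F$ with $e$ boundary arcs and $i$ interior arcs, put $\kappa(F)=6-2e-i$. All remaining vertices have degree at least three, so Euler's formula gives
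$$\sum_F\kappa(F)\ge 6. \tag{2.1}$$

Call $F$ a *corner face* if $e=1$ and its boundary arc contains a corner in its interior. There are four possibilities.

- If $F$ is a corner face, then $i\ge1$ and $\kappa(F)\le3$.
- If $e\ge2$, then $i\ge e$ and $\kappa(F)\le0$.
- If $e=1$ and $F$ is not a corner face, then $i\ge8$ by admissibility, and $\kappa(F)\le-4$.
- If $e=0$, then $i\ge15$ and $\kappa(F)\le-9$.

There are at most three corner faces, so (2.1) excludes the last two possibilities. Thus
$$\text{every face has a boundary arc, and a face with only one is a corner face.} \tag{2.2}$$

The intersection of an admissible path $\gamma$ with a cell will be called an *overlap*. It is *prominent* if it is not a product of two pieces.

**Lemma 2.1.** *Let $\gamma$ be admissible.*

*(a) Every non-empty overlap of $\gamma$ is a subpath of $\gamma$.*

*(b) A vertex of $\gamma$ lies on at most two cells whose overlap with $\gamma$ is prominent.*

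**Proof.** (a) Otherwise a non-trivial subpath $\gamma'$ meets a cell $Z$ only in its endpoints. Let $\beta$ be a shortest arc of $Z$ joining them, and take a reduced diagram bounded by $\gamma'$ and $\beta$. By (2.1), either it has a single face, or it has two corner faces, each with one interior arc.

In both cases some cell consists of a non-trivial subpath of $\gamma'$, a subpath of $\beta$ and at most one further piece. This cell is not $Z$, so the subpath of $\beta$ is a piece. This contradicts the admissibility of $\gamma$.

(b) Among three intervals with a common point, one lies in the union of the other two. The corresponding overlap is a product of two pieces. ∎

Let $\gamma_1,\gamma_2$ be admissible paths issuing from a vertex $x$. A *bridge at $x$* is a path $u$ from a vertex of $\gamma_1$ to a vertex of $\gamma_2$, its *feet*, which is either trivial or lies on a cell of the form
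$$\sigma_1\,u\,\sigma_2^{-1}\,v. \tag{2.3}$$
Here $\sigma_i$ is a subpath of $\gamma_i$ directed away from $x$, $u$ is a product of two pieces, and $v$ is a piece. We call (2.3) the cell of the bridge. By admissibility, neither $\sigma_1$ nor $\sigma_2$ is a product of four pieces. In particular, the cell of a non-trivial bridge has prominent overlaps with $\gamma_1$ and $\gamma_2$.

**Lemma 2.2.** *Let $[x,y]$, $[y,z]$, $[z,x]$ be admissible paths joining three vertices. There are bridges $u_x,u_y,u_z$ at $x,y,z$ with the following properties. Denote by $x_y$ the foot of $u_x$ on $[x,y]$, and similarly for the other feet. Then $x_y$ comes no later than $y_x$ on $[x,y]$, likewise on the other sides, and one of the following holds.*

*(I) The three bridges are reduced to one and the same vertex.*

*(II) There are non-trivial pieces $v_{xy},v_{yz},v_{zx}$ joining a vertex $o$ to the three sides, such that $u_x=v_{xy}\cup v_{zx}$, and cyclically. If $Z_x,Z_y$ are the cells of $u_x,u_y$, then $v_{xy}$ is a connected component of $Z_x\cap Z_y$. Its foot $x_y=y_x$ is an endpoint of the overlaps of $[x,y]$ with $Z_x$ and with $Z_y$. The same holds on the other sides.*

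*(III) The bridges are pieces, and together with the subpaths $[x_y,y_x]$, $[y_z,z_y]$, $[z_x,x_z]$ they form a cell $Z$.*

**Proof.** Choose subpaths of the three sides, with the same orientations, which form a closed triangle of least total length. Two consecutive subpaths meet only at their common corner, since otherwise both could be shortened. Hence either all three are trivial and (I) holds, or they form a simple closed curve with three distinct corners. Bridges for the smaller triangle are bridges for the original one, so we may assume that the original triangle is such a curve.

Let $\Delta$ be a reduced diagram bounded by it. If $\Delta$ has one face, (III) holds with trivial bridges. Otherwise let $\Theta$ be the union of the interior arcs. By (2.2), $\Theta$ contains no cycle. Its components are therefore trees, with their leaves on $\partial\Delta$.

We claim that no component meets a side in two points. If one does, choose two such points $p,q$ for which the subpath $[p,q]$ of the side is as short as possible. This subpath and the path from $p$ to $q$ in $\Theta$ bound a disc $\Delta'$. A component meeting the interior of $[p,q]$ would differ from that of $p$, by minimality. It would then be confined to $\Delta'$ and have two leaves inside $[p,q]$, again contrary to minimality. So $[p,q]$ is a boundary arc with no corner in its interior. The adjacent face lies in $\Delta'$ and has no other boundary arc. This contradicts (2.2) and proves the claim.

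It follows that a component with an interior vertex is a tripod, with one foot in the interior of each side. By planarity there is at most one such component. Every other interior arc is a chord whose endpoints do not lie on a common side.

Say that a chord has type $x$ if it joins $[x,y]$ to $[z,x]$, and similarly for $y$ and $z$. A chord issuing from a corner has two types, and we keep one of them. By the claim, the chords of type $x$ are pairwise disjoint. They cut off nested discs containing $x$, and these discs contain no other interior arcs. The face next to such a chord on the side of $x$ has the form (2.3), with $v$ the preceding chord or the corner. So each chord of type $x$ is a bridge at $x$.

Suppose there is no tripod. Let $u_x$ be the chord of type $x$ farthest from $x$, or the corner $x$ if there is none, and define $u_y,u_z$ in the same way. Removing the discs which they cut off leaves a single face. This gives (III).

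Suppose there is a tripod, with interior vertex $o$. Each of the three faces at $o$ has the form (2.3), with $u$ the union of two legs. The vertex $o$ and the three feet have degree three in $\Delta$. At each of them, any two edges are consecutive on a face or on a side, so the three edges have distinct images in $X$. This gives the remaining assertions of (II). ∎

A *gate* of a vertex $x$ on a cell $Z$ is a point at which some admissible path issuing from $x$ first meets $Z$.

**Lemma 2.3.** *A vertex has at most three gates on a given cell.*

**Proof.** Let $\gamma_1,\gamma_2$ be admissible paths from $x$ which meet $Z$ only at their endpoints $g_1\ne g_2$. Let $\beta$ be a shortest arc of $Z$ joining $g_1$ to $g_2$. We apply Lemma 2.2 to these three paths, which have no common vertex.

The cell of a non-trivial bridge at $g_i$ would have a prominent overlap with $\beta$, and so would be $Z$. It would also contain an edge of $\gamma_i$, which is impossible. So the bridges at $g_1$ and $g_2$ are trivial and we are in case (III).

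Thus some cell $Z'$ consists of $\beta$, terminal subpaths $\sigma_1,\sigma_2$ of $\gamma_1,\gamma_2$, and a piece. Since $\beta$ is admissible, $\sigma_1$ and $\sigma_2$ are not both trivial. Hence $Z'\neq Z$ and $\beta$ is a piece. By admissibility of $\gamma_1$ and $\gamma_2$, neither $\sigma_i$ is a product of two pieces.

Therefore $Z'$ has a prominent overlap with $\gamma_1$ through $g_1$. Also $\beta$ is a component of $Z\cap Z'$, since no edge of $\sigma_1$ or $\sigma_2$ lies in $Z$. With $\gamma_1$ fixed, Lemma 2.1 leaves at most two choices for $Z'$, and each determines $g_2$. ∎

**Lemma 2.4.** *Let $R_0\subset R$ be closed under inversion and cyclic permutation. Every subword of a relator $r\in R\setminus R_0$ is geodesic in $\langle S\mid R_0\rangle$.*

**Proof.** Let $w$ be the subword and $w'$ a geodesic word for the same element. Suppose $w\ne w'$. The reduced form of $ww'^{-1}$ then contains more than $\frac{11}{14}$ of some $r_0\in R_0$. The part of this subword coming from $w$ is a piece. The part coming from $w'^{-1}$ has length at most $|r_0|/2$. Since $\frac1{14}+\frac12<\frac{11}{14}$, this is absurd. ∎

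In particular no relator follows from the others, so $G$ is not finitely presented when $R$ is infinite.

## §3. Non-hyperbolic groups with the Haagerup-type condition.

We keep the notation of §2. Let $R_0$ be a finite, possibly empty, subset of $R$ closed under inversion and cyclic permutation. Put $G_0=\langle S\mid R_0\rangle$ and let $T$ be a finite generating set of $G_0$. Its image in $G$ is also denoted by $T$.

For a word $w$ over $S$, let $|w|$ be its number of letters, and let $\|w\|$ be the $T$-length of its image in $G_0$. Call $w$ *taut* if it is geodesic in $(G_0,S)$. The same notation applies to paths in $X$ through their labels.

Let $K\ge1$ and $D\ge0$ be constants such that
$$K^{-1}|g|_S\le|g|_T\le K|g|_S\qquad(g\in G_0), \tag{3.1}$$
$$\|w_1\|+\|w_2\|\le\|w_1w_2\|+D\qquad\text{whenever } w_1w_2\text{ is taut.} \tag{3.2}$$
Such a constant $D$ always exists. Indeed $G_0$ is hyperbolic [St], and an $S$-geodesic is a quasi-geodesic for $T$. It therefore stays uniformly close to a $T$-geodesic with the same endpoints [GH].

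**Theorem 3.1.** *Assume that*
$$|r|>14K^4\pi(r)+4KD\qquad(r\in R\setminus R_0). \tag{3.3}$$
*Then $(G,T)$ satisfies (0.1), with a constant depending only on $K$, $D$ and $R_0$.*

We first deduce the results stated in the introduction.

**Proof of Theorem 0.2.** Take $R_0=\emptyset$, $T=S$, $K=1$ and $D=0$. Then (3.3) is the condition $C'(1/14)$. ∎

**Proof of Theorem 0.3.** Consider the words $r_N$ of (0.2), where $N\ge64$ is a power of $2$. A word $ab^ja$ occurs at most once in the whole family, read cyclically. Hence a piece contains at most one letter $a^{\pm1}$, and
$$\pi(r_N)\le4N,\qquad |r_N|>3N^2/2.$$
In particular $C'(1/14)$ holds.

We choose such integers $N_1<N_2<\cdots$ by induction. Let $G_i=\langle a,b\mid r_{N_1},\dots,r_{N_i}\rangle$. Only finitely many generating sets of $G_i$ satisfy (3.1) with $K=i$. Let $D_i$ be a constant for which (3.2) holds for all of them, and choose
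$$N_{i+1}\ge 40\,i^4+3iD_i.$$
Then $|r_{N_j}|>14i^4\pi(r_{N_j})+4iD_i$ for all $j>i$.

Let $G=\langle a,b\mid r_{N_1},r_{N_2},\dots\rangle$. It is not finitely presented, hence not hyperbolic. Let $T$ be any finite generating set of $G$. Express the elements of $T$ as words in $a,b$, and express $a,b$ as words in $T$. For large $i$, the latter two identities hold already in $G_i$, and all these words have length at most $i$. So $T$ lifts to a generating set of $G_i$ satisfying (3.1) with $K=i$. Theorem 3.1 applies with $G_0=G_i$.

There are continuum many possible sequences $(N_i)$. By Lemma 2.4 they define distinct normal subgroups of the free group on $a,b$. A given countable group is the quotient by at most countably many of these. ∎

We turn to the proof of Theorem 3.1. A quantity will be called *bounded*, or written $O(1)$, if it is bounded in terms of $K,D,R_0$ alone. Cells labelled by elements of $R_0$ are *short*, and the others are *long*. The letter $d$ denotes the word metric of $(G,T)$. For any path $\tau$ from $p$ to $q$ we have $d(p,q)\le\|\tau\|\le K|\tau|$. If $\tau$ is taut, we also have $|\tau|\le K\|\tau\|$.

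For each $g\in G$, choose a lift to $G_0$ with the same $T$-length, and a taut word $w_g$ representing this lift. The *side* $[x,y]$ is the path in $X$ starting at $x$ with label $w_{x^{-1}y}$.

Consider a side or a reversed side, going from $x$ to $y$. Write it as $\alpha\sigma\beta$, where $\sigma$ goes from $p$ to $q$. By (3.2),
$$d(x,p)+\|\sigma\|+d(q,y)\le\|\alpha\|+\|\sigma\|+\|\beta\|\le d(x,y)+2D.$$
In particular $d(x,q)+d(q,y)\le d(x,y)+2D$ for every vertex $q$ of the side. By the triangle inequality, the same display gives
$$\|\sigma\|-2D\le d(x,q)-d(x,p)\le d(p,q)\le\|\sigma\|. \tag{3.4}$$
Consequently, for any path $\tau$ with the same endpoints as $\sigma$,
$$|\sigma|\le K^2|\tau|+2KD. \tag{3.5}$$

**Lemma 3.2.** *Sides are admissible. If (2.3) is the cell of a bridge between two sides, then*
$$\|\sigma_i\|\ge\|u\|-O(1)\qquad(i=1,2). \tag{3.6}$$

**Proof.** A non-trivial closed subpath of a side has length at most $2KD$, by (3.5). By Greendlinger's lemma it contains more than half of a relator $r$. This relator is not in $R_0$, since the side is taut. So $|r|<4KD$, contrary to (3.3). Thus sides are simple.

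Suppose that a subpath $\sigma$ of a side is an arc of a cell labelled by $r$, and that the complementary arc is a product of seven pieces. Then $|\sigma|>|r|/2$, so $r\notin R_0$. By (3.5), $|r|\le7(K^2+1)\pi(r)+2KD$, again contrary to (3.3).

If the cell (2.3) is short, then $\|u\|$ is bounded and (3.6) is trivial. If it is long, with label $r$, then (3.5) gives $|\sigma_2|\le K^2(|\sigma_1|+3\pi(r))+2KD$. Hence
$$|r|\le2K^2\big(|\sigma_1|+3\pi(r)\big)+2KD.$$
By (3.3), $|\sigma_1|\ge4K^2\pi(r)\ge K^2|u|$, and so $\|\sigma_1\|\ge\|u\|$. The same holds for $\sigma_2$. ∎

Now fix $k,m,n$ as in §1, and put
$$t_x=\tfrac12(k+n-m),\qquad t_y=\tfrac12(k+m-n),\qquad t_z=\tfrac12(m+n-k).$$
Let $B$ be a sufficiently large constant, depending only on $K,D,R_0$.

- A vertex $q$ of $[x,y]$ is *central* if $|d(x,q)-t_x|\le B$.
- It is *marked* if it is central, or if it lies within $B$ edges, along $[x,y]$, of an endpoint of a prominent overlap containing a central vertex.

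Central and marked vertices of $[y,z]$ and $[z,x]$ are defined in the same way, using $t_y$ and $t_z$. By (3.4) and Lemma 2.1, each side has a bounded number of marked vertices. They depend only on that side, in a way compatible with left translations.

**Lemma 3.3.** *Apply Lemma 2.2 to the sides of a triangle. In cases (I) and (II), the feet of the bridges are marked on their respective sides. In case (III), each side has a marked vertex on $Z$.*

**Proof.** We treat the side $[x,y]$. We have
$$m\le d(y,x_y)+\|u_x\|+d(x_z,z)\le k+n+4D-d(x,x_y)-d(x,x_z)+\|u_x\|.$$
Since $d(x,x_z)\ge d(x,x_y)-\|u_x\|$, this yields
$$t_x\ge d(x,x_y)-\|u_x\|-2D. \tag{3.7}$$

*Assume first that $t_x\le d(x,x_y)$.* If $u_x$ is trivial, then $x_y$ is central by (3.7), and we are done.

Otherwise let $\sigma_1u_x\sigma_2^{-1}v$ be the cell of $u_x$, with $\sigma_1\subset[x,y]$. By (3.4), (3.6) and (3.7), the function $d(x,\cdot)$ is at most $t_x+O(1)$ at the beginning of $\sigma_1$. It is at least $t_x$ at the end, and it changes by at most $K$ along each edge. So $\sigma_1$ contains a central vertex, and the overlap $W\supset\sigma_1$ of $[x,y]$ with this cell is prominent.

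In case (II), $x_y$ is an endpoint of $W$, so it is marked.

In case (III), $u_x\subset Z$. If the last vertex of $W$ lies on $u_x$, it is a marked vertex on $Z$. If not, $W$ contains all of $u_x$ and continues along $\sigma_2^{-1}$. By admissibility it stops before the end of $\sigma_2^{-1}$. Its part $\tau$ beyond $x_z$ is therefore traversed in opposite directions by the two sides issuing from $x$. Adding the two corresponding instances of (3.4) gives $\|\tau\|\le2D$, so $|\tau|\le2KD$. Thus $x_z$ is a marked vertex of $[x,y]$ lying on $Z$.

*Assume next that $t_y\le d(y,y_x)$.* The same argument applies from the other end of the side, since $t_x+t_y=k$ and $d(x,q)+d(q,y)=k+O(1)$ on $[x,y]$.

*If neither inequality holds,* then $d(x,x_y)<t_x<d(x,y_x)$. In particular $x_y\ne y_x$, so we are in case (III). The subpath $[x_y,y_x]\subset Z$ then contains a central vertex. ∎

**Proof of Theorem 3.1.** We say that some data *determine* an object if, the data being given, the object has a bounded number of possible values. This relation is transitive. For each orbit of triangles we fix the configuration given by Lemma 2.2. We first show that certain triangles have a centre in the sense of Remark 1.2.

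In case (I), the common vertex is marked on all three sides, so it is a centre.

In case (II), the side $[x,y]$ determines the foot $x_y$, which is marked. By Lemma 2.1 (b) it determines $Z_x$ and $Z_y$. It then determines $o$, which is an endpoint of the component of $Z_x\cap Z_y$ through $x_y$. The same holds for the other sides, so $o$ is a centre.

In case (III) with $Z$ short, each side determines a vertex of $Z$. Boundedly many short cells pass through a vertex, and their lengths are bounded. So any vertex of $Z$ is a centre.

By Remark 1.2, these triangles contribute at most $O(1)\|f\|_2\|g\|_2\|h\|_2$ to (1.1).

There remains case (III) with $Z$ long. At least two sides have a prominent overlap with $Z$. Otherwise the arc of $Z$ complementary to one of $[x_y,y_x]$, $[y_z,z_y]$, $[z_x,x_z]$ would be a product of $2+2+3$ pieces, contrary to admissibility. We divide the remaining orbits into three classes accordingly. By cyclic symmetry it suffices to treat a class in which $[y,z]$ and $[z,x]$ have prominent overlaps with $Z$. We normalize by $z=1$. By Lemmas 3.3 and 2.1 (b),
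$$x\text{ determines }Z,\qquad\text{and}\qquad y\text{ determines }Z. \tag{3.8}$$

Let $x^*$ and $y^*$ be the first and last vertices of $[x,y]$ on $Z$. They are gates of $x$ and $y$ respectively. Orient $Z$ so that the overlap $[x^*,y^*]$ is a positive arc, choosing either orientation if $x^*=y^*$. Let $z^*$ be the first vertex of $[z,x]$ on $Z$, a gate of $z=1$.

For a vertex $q\in Z$, let $\psi(q)=\|\tau_q\|$, where $\tau_q$ is the positive arc from $z^*$ to $q$. Let $L=\|r\|$, where $r$ is the label of $Z$ read positively from $z^*$. By Lemma 2.4, $r$ and all arcs of $Z$ are taut. Hence (3.1) and (3.2) show that $\psi$ takes each value a bounded number of times. By (3.2) we also have, for a positive arc $\sigma$ from $p$ to $q$,
$$\psi(q)-\psi(p)\in\{\|\sigma\|,\ \|\sigma\|-L\}+O(1).$$
Define the integer
$$\nu=d(x,x^*)-\psi(x^*).$$
Comparing with (3.4), we obtain
$$d(x,q)-\psi(q)\in\{\nu,\ \nu+L\}+O(1)\qquad\text{for all }q\in[x,y]\cap Z. \tag{3.9}$$

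We apply Lemma 1.1 to
$$s=(Z,\ \text{its orientation},\ z^*,\ \nu).$$
Note that the first three entries specify $\psi$ and $L$.

(i) By (3.8) and Lemma 2.3, $x$ determines $Z$, $z^*$ and $x^*$. There are only two orientations. So $x$ determines $s$.

(ii) Similarly $y$ determines $Z$, its orientation, $z^*$ and $y^*$. Since $d(x,y^*)=k-d(y,y^*)+O(1)$, formula (3.9) with $q=y^*$ shows that $y$ determines $\nu$. So $y$ determines $s$.

(iii) Let $q$ be a marked vertex of $[x,y]$ on $Z$, given by Lemma 3.3. The element $x^{-1}y$ determines $x^{-1}q$, hence $d(x,q)$. If $s$ is also given, (3.9) determines $\psi(q)$, hence $q$. Thus $x^{-1}y$ and $s$ determine $x=q(x^{-1}q)^{-1}$, and with it $y$.

So Lemma 1.1 applies with a bounded $M$. This proves (1.1) with a constant independent of $k,m,n$. ∎

## §4. Complements.

In this section $G$ is any group with a finite symmetric generating set $T$, and paths lie in the Cayley graph of $(G,T)$. The pair has the *falsification by fellow traveller property* if, for some $\delta$, every non-geodesic path is asynchronously $\delta$-fellow travelled by a shorter path with the same endpoints. In particular the two paths are at Hausdorff distance at most $\delta$.

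Geodesics are parametrized by arc length and kept constant after they end. We quote two results.

- The falsification by fellow traveller property implies that the geodesic words form a regular language [NS, Proposition 4.1]. Equivalently, there are only finitely many *cone types* $\mathcal C(g)=\{h:\ |gh|_T=|g|_T+|h|_T\}$.
- Suppose that the geodesic words form a regular language, and that any two geodesics from $1$ ending at distance at most $1$ stay uniformly close at equal times. Then $G$ is hyperbolic. This is Papasoglu's theorem [P].

For $y\in G$ and $0\le j\le|y|_T$, consider the *slice*
$$I_j(y)=\{q\in E_j:\ d(q,y)=|y|_T-j\}.$$
The next lemma, which holds in any group, gives an obstruction to (0.1).

**Lemma 4.1.** *Assume (0.1). Suppose that $2^J$ distinct points*
$$q_\omega=a\,u_J^{\omega_J}\cdots u_1^{\omega_1},\qquad\omega\in\{0,1\}^J,$$
*lie in one slice $I_j(y)$ and have the same cone type. Then $J\le2C^2$.*

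**Proof.** Put $N=|y|_T$. Let $U=\{q_\omega\}\subset E_j$ and $V=\{q_\omega^{-1}y\}\subset E_{N-j}$. Since $q_{\omega'}^{-1}y\in\mathcal C(q_{\omega'})=\mathcal C(q_\omega)$, every product $q_\omega q_{\omega'}^{-1}y$ lies in $E_N$. So (0.1) gives
$$\|1_U*1_V\|_2^2\le C^2\,4^J.$$
On the other hand,
$$\|1_U*1_V\|_2^2=\sum_{\omega,\omega'}(1_U*1_V)(q_\omega q_{\omega'}^{-1}y).$$
Suppose that $\omega$ and $\omega'$ agree in the first $i$ coordinates and differ in the next. Then $q_\omega q_{\omega'}^{-1}$ does not depend on the common values of these $i$ coordinates, so the corresponding term is at least $2^i$. There are $4^J2^{-i-1}$ such pairs. Summing over $i=0,\dots,J-1$ gives $\|1_U*1_V\|_2^2\ge J4^J/2$. ∎

To find such points we use Zimin's unavoidable patterns [Z], through the following pigeonhole argument.

**Lemma 4.2.** *For every $\rho$ and $J$, and every colouring of $G$ with finitely many colours, there is an integer $M$ with the following property. If $q_0,\dots,q_M$ are distinct and $d(q_i,q_{i+1})\le\rho$ for all $i$, then $2^J$ of these points have the same colour and are of the form $a\,u_J^{\omega_J}\cdots u_1^{\omega_1}$, $\omega\in\{0,1\}^J$.*

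**Proof.** Encode the chain by the word whose $i$-th letter is the pair formed by the colour of $q_i$ and the increment $q_i^{-1}q_{i+1}$. The alphabet is finite.

Every sufficiently long word contains a subword $W_J$, where $W_0$ is a letter and $W_i=W_{i-1}V_iW_{i-1}$ for some possibly empty words $V_i$. This follows by induction on $J$, since a sufficiently long word contains two disjoint equal blocks of any prescribed length.

Let $a$ be the point of the chain at which $W_J$ begins, and let $u_i$ be the product of the increments in $W_{i-1}V_i$. The points $a\,u_J^{\omega_J}\cdots u_1^{\omega_1}$ are those at which the $2^J$ displayed copies of $W_0$ begin. ∎

**Proof of Theorem 0.4.** One implication is Theorem 0.1 (i). For the other, assume (0.1), and put $\rho=4\delta+2$.

Let $\gamma$ be a geodesic from $1$ to $y$, and let $y'$ be adjacent to $y$. Adding the edge from $y$ to $y'$ gives a path of length at most $|y'|_T+2$. After at most two shortenings we obtain a geodesic $\gamma'$ from $1$ to $y'$ at Hausdorff distance at most $2\delta+1$ from $\gamma$. Since both are geodesics from $1$,
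$$d(\gamma(j),\gamma'(j))\le\rho\qquad\text{for all }j. \tag{4.1}$$

We claim that any two points $q,q'$ of a slice $I_j(y)$ are joined inside this slice by a chain with steps at most $\rho$. Put $N=|y|_T$. Let $\gamma$ and $\gamma_N$ be geodesics from $1$ to $y$ through $q$ and $q'$ respectively. Applying (4.1) repeatedly, we find geodesics $\gamma_i$ from $1$ to $\gamma(i)$, for $i=N-1,\dots,j$, such that
$$d(\gamma_i(j),\gamma_{i+1}(j))\le\rho.$$
The path $\gamma_i$ followed by the rest of $\gamma$ is a geodesic to $y$, so $\gamma_i(j)\in I_j(y)$. These points lead from $q'$ to $q$, which proves the claim.

If the slices had unbounded diameters, they would therefore contain arbitrarily long chains of distinct points with steps at most $\rho$. Colour $G$ by cone types and take $J>2C^2$. Lemmas 4.2 and 4.1 then contradict each other. Hence all slices have diameter at most some constant $A$.

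Finally, let $\gamma,\gamma''$ be geodesics from $1$ ending at equal or adjacent points. By (4.1) there is a geodesic $\gamma'$ with the same endpoints as $\gamma''$ which stays within $\rho$ of $\gamma$. At equal times, $\gamma'$ and $\gamma''$ lie in a common slice. So $d(\gamma(j),\gamma''(j))\le\rho+A$ for all $j$, and $G$ is hyperbolic by Papasoglu's theorem. ∎

Hyperbolic groups have the falsification by fellow traveller property for every finite generating set, because sufficiently long local geodesics in them stay close to geodesics. We thus obtain the following characterization.

**Corollary 4.3.** *A group is hyperbolic if and only if it has a finite generating set which satisfies both the Haagerup-type condition and the falsification by fellow traveller property.*

By Theorem 0.3, the second condition cannot be omitted, even if the first is required for all finite generating sets.
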